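\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pps}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{exm}[thm]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mbU}{\mathbf{U}}
\newcommand{\mbA}{\mathbf{A}}
\newcommand{\mbB}{\mathbf{B}}
\newcommand{\PB}{\mathbb{P}\mathbf{B}}
\newcommand{\mbS}{\mathbf{S}^I}
\newcommand{\Ri}{R_\infty}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Frac}{Frac}
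\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}

\title[Generalised Abels groups with $R_\infty$]{A classification of generalised Abels groups with property $R_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which groups of triangular matrices have property $\Ri$? Dekimpe, Lins de Araujo and Santos Rego gave a partial answer for a family $\mbS_n(R)$ that contains the unitriangular groups, the Borel groups and the groups of Abels. We decide the question for every finitely generated member of this family with $n\geq3$, over every integral domain $R$. In particular we prove their conjecture on domains of positive characteristic, under weaker hypotheses. For Abels' group of size three over a ring of Krull dimension at least two the answer is arithmetic: property $\Ri$ fails exactly when $v$, $1-v$ and $1+v$ are all units for some $v\in R$. For $n=2$ we settle the rings of Krull dimension one and the rings whose fraction field is generated by their units. The proofs count fixed points in finite quotients of $R$, and use theorems of Levchuk, Roseblade and Lang.
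\end{abstract}

\maketitle

\section{Introduction}

An automorphism $\varphi$ of a group $G$ defines an action $(g,x)\mapsto gx\varphi(g)^{-1}$ of $G$ on itself. Its orbits are the \emph{twisted conjugacy classes} of $\varphi$, and their number is the \emph{Reidemeister number} $R(\varphi)$. If no automorphism has finite Reidemeister number, then $G$ has \emph{property $\Ri$}.

We study this property for a family of soluble groups introduced by Dekimpe, Lins de Araujo and Santos Rego \cite{DLS}. Let $R$ be an integral domain with unit group $U(R)$, let $n\geq2$, and let $I\subseteq\{1,\dots,n\}$. The group $\mbS_n(R)$ consists of the upper triangular matrices $(a_{ij})\in\GL_n(R)$ with $a_{jj}=1$ for all $j\notin I$. The choices $I=\varnothing$, $I=\{2,\dots,n-1\}$ and $I=\{1,\dots,n\}$ give the unitriangular group $\mbU_n(R)$, Abels' group $\mbA_n(R)$ and the Borel group $\mbB_n(R)$. For $|I|=n-1$ one gets a copy of $\PB_n(R)$, the quotient of $\mbB_n(R)$ by the scalar matrices.

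The main theorem of that paper \cite[Theorem~1.4]{DLS} establishes $\Ri$ for a finitely generated group $\mbS_n(R)$ under three assumptions: $n\geq4$; the set $I$ meets every pair $\{i,i+1\}$ of indices, which is called the \emph{(NG)-condition}; and $R$ has characteristic zero or is of the form $\F_q[t,f_1(t)^{-1},\dots,f_k(t)^{-1}]$. Our main theorem replaces this by a necessary and sufficient condition, valid for all $n\geq 3$, all $I$ and all $R$. We write $\dim R$ for the Krull dimension, and we leave out finite rings since finite groups never have $\Ri$.

\begin{thm}\label{main}
Let $R$ be an infinite integral domain, let $n\geq3$ and $I\subseteq\{1,\dots,n\}$, and suppose that $\mbS_n(R)$ is finitely generated. Then $\mbS_n(R)$ fails to have property $\Ri$ if and only if $I\subseteq\{\frac{n+1}{2}\}$ and one of the following holds:
\begin{enumerate}
\item $4\leq n\leq|U(R)|$;
\item $n=3$ and $\dim R=1$;
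\item $n=3$ and there is $v\in R$ such that $v$, $1-v$ and $1+v$ are units.
\end{enumerate}
\end{thm}

Here $|U(R)|$ may be infinite, and for even $n$ the condition on $I$ means $I=\varnothing$. As an illustration, $\mbA_3(\F_q[s^{\pm1},t^{\pm1}])$ has $\Ri$ if and only if $q\leq3$; see Example~\ref{ex:A3}.

One part of the classification needs only the ring, and not the group, to be finitely generated.

\begin{thm}\label{offcentre}
Let $R$ be an infinite, finitely generated integral domain and let $n\geq3$. If $I$ contains an index different from $\frac{n+1}{2}$, then $\mbS_n(R)$ has property $\Ri$.
\end{thm}

Finite generation of $\mbS_n(R)$ implies that of $R$, and a set with the (NG)-condition contains $1$ or $2$. So Theorem~\ref{offcentre} proves \cite[Conjecture~1.7]{DLS}:

\begin{cor}\label{conjecture}
Let $n\geq4$ and let $I$ satisfy the (NG)-condition. Over an infinite integral domain $R$ of any characteristic, every finitely generated group $\mbS_n(R)$ has property $\Ri$.
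\end{cor}

For $n=2$ the answer depends on the structure of $R$ as a module over its units. Given an automorphism $\alpha$ of a ring $A$, an additive self-map $\theta$ of an $A$-module is \emph{$\alpha$-semilinear} if $\theta(ax)=\alpha(a)\theta(x)$ for all $a$ and $x$.

\begin{thm}\label{sizetwo}
Let $R$ be an infinite, finitely generated integral domain, let $A$ be the subring generated by $U(R)$, and let $\varnothing\neq I\subseteq\{1,2\}$.
\begin{enumerate}
\item If $\Frac A=\Frac R$, then $\mbS_2(R)$ has property $\Ri$.
\item Suppose that $\Frac A\neq\Frac R$, that $\dim R=1$ and that $\mbS_2(R)$ is finitely generated. Then $\mbS_2(R)$ fails to have $\Ri$ if and only if there is an $\alpha$-semilinear bijection $R\to R$ for some ring automorphism $\alpha$ of $A$ that fixes only finitely many units.
\end{enumerate}
\end{thm}

By part (i), the groups $\PB_2(\F_q[t,t^{-1}])$ and $\mbB_2(\F_q[t,t^{-1}])$ have $\Ri$ for every $q$. This answers the question at the end of \cite[Section~7]{DLS}. Finitely generated abelian groups never have $\Ri$, which disposes of $n=2$, $I=\varnothing$. Hence our theorems cover all finitely generated groups $\mbS_n(R)$ over one-dimensional domains, and so over all rings of $S$-integers in global fields.

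\subsection{Context, earlier work and an open problem}

Property $\Ri$ comes from Nielsen fixed point theory, where nilpotent and polycyclic groups with $\Ri$ yield manifolds whose self-homotopy equivalences have Nielsen number zero \cite{GWnil,LS1}. Triangular matrix groups are a natural source of such examples.

The nilpotent members of our family were studied by Nasybullov \cite{Nas}. For an infinite domain with $(R,+)$ finitely generated, he showed that $\mbU_n(R)$ has $\Ri$ if $n>2|U(R)|$ and does not if $n\leq|U(R)|$. The case $I=\varnothing$ of Theorem~\ref{main} closes the gap between these bounds. For instance, $\mbU_n(\Z[i])$ has $\Ri$ exactly when $n\geq5$, where his theorem requires $n\geq9$. The counting argument in Section~\ref{sec:large} refines his.

Lins de Araujo and Santos Rego gave two sufficient criteria for $\mbB_n(R)$ and $\PB_n(R)$ to have $\Ri$, and verified them for several families of rings \cite{LS1,LS2}. The second one \cite[Theorem~1.2]{LS2} uses Levchuk's description of $\Aut(\mbU_n(R))$ to reduce the problem, for $n\geq4$, to the additive Reidemeister numbers of ring automorphisms. We follow this strategy. We also take from \cite{DLS} the idea of normalising an automorphism by a diagonal inner automorphism. The case of Theorem~\ref{main}(ii) in which $I=\{2\}$ and $(R,+)$ is finitely generated is \cite[Proposition~7.2]{DLS}.

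The proof of \cite[Theorem~1.4]{DLS} finds infinitely many elements fixed by a ring automorphism and then applies a lemma of Jabara \cite{Jab}. Such elements need not exist in general. The automorphism $s\mapsto s^2t$, $t\mapsto st$ of $\F_p[s^{\pm1},t^{\pm1}]$ fixes only $\F_p$, because every monomial other than $1$ has an infinite orbit. We keep the passage to finite quotients that underlies Jabara's lemma, but we construct the fixed points in the quotients themselves, without asking that they lift. Most of the work goes into $\mbA_3(R)$, where automorphisms of infinite order have to be excluded. There we combine a theorem of Roseblade with a count of orbits in a lattice, of the kind used for lamplighter groups in \cite{GWwr,Tro}.

Among the finitely generated groups $\mbS_n(R)$, the following case is the only one that we leave open.

\begin{prob}
Decide which finitely generated groups $\PB_2(R)$ have $\Ri$ when $\dim R\geq2$ and $U(R)$ generates a proper subfield of $\Frac R$.
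\end{prob}

\subsection{Outline of the paper}

Section~\ref{sec:background} reduces the finiteness of Reidemeister numbers to a question about semilinear maps. Theorem~\ref{offcentre} is proved in Section~\ref{sec:offcentre}, and Section~\ref{sec:large} completes the classification for $n\geq4$. Section~\ref{sec:rings} contains the ring theory needed for $n=3$, and Section~\ref{sec:three} finishes the proof of Theorem~\ref{main}. In Section~\ref{sec:two} we prove Theorem~\ref{sizetwo} and show that the hypotheses of Theorem~\ref{offcentre} are needed.

\section{Background}\label{sec:background}

\subsection{Notation and auxiliary results}

Rings are commutative with $1\neq 0$, and a ring is finitely generated if it is so as a $\Z$-algebra. We write $\iota_g$ for the map $x\mapsto gxg^{-1}$ and $\Fix(\varphi)$ for the fixed subgroup of $\varphi$. The following facts are standard; see \cite[Lemmas~2.1--2.3]{LS2}.

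\begin{lem}\label{lem:standard}
Let $\varphi\in\Aut(G)$, let $H$ be a normal subgroup with $\varphi(H)=H$, and let $\overline\varphi$ be the induced automorphism of $G/H$.
\begin{enumerate}
\item $R(\iota_g\varphi)=R(\varphi)\geq R(\overline\varphi)$ for all $g\in G$.
\item If $R(\overline\varphi)<\infty$ and $R(\iota_g\varphi|_H)<\infty$ for all $g\in G$, then $R(\varphi)<\infty$.
\item If $R(\varphi)<\infty$ and $\Fix(\overline\varphi)$ is finite, then $R(\varphi|_H)<\infty$.
\item If $G$ is finitely generated and abelian, then $R(\varphi)<\infty$ if and only if $\Fix(\varphi)$ is finite.
\end{enumerate}
\end{lem}

For an automorphism $\theta$ of an abelian group $M$ we have $R(\theta)=|\coker(1-\theta)|$. This equals $|\Fix(\theta)|$ if $M$ is finite. If $f,g\in\Aut(M)$ and $\theta(x,y)=(f(y),g(x))$, then
\begin{equation}\label{eq:swap}
R(\theta)=R(fg),
\end{equation}
because $(x,y)\mapsto x+f(y)$ induces an isomorphism from $\coker(1-\theta)$ to $\coker(1-fg)$.

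\subsection{Finitely generated rings}

We use the following classical facts about a finitely generated ring $D$ without further comment.
\begin{itemize}
\item $D$ is a noetherian Jacobson ring whose maximal ideals have finite index. It is finite if $\dim D=0$, and has infinitely many maximal ideals otherwise.
\item $D$ has finitely many ideals of each finite index, and a product of ideals of finite index has finite index.
\item If $\beta$ is an automorphism of finite order, then the fixed ring $D^\beta$ is finitely generated and $D$ is a finite $D^\beta$-module.
\item If $D$ is a domain, then $\dim D/xD\geq\dim D-1$ for every non-unit $x$, and $U(D)$ is finitely generated \cite{Sam}.
\end{itemize}

Let $\alpha$ be a ring automorphism of $D$. By an \emph{$\alpha$-ideal} we mean an ideal $J$ of finite index with $\alpha(J)=J$. An ideal of finite index has a finite $\alpha$-orbit, and therefore contains an $\alpha$-ideal. For $c\in U(D)$ we write $c\alpha$ for the map $x\mapsto c\,\alpha(x)$. Reidemeister numbers of such maps always refer to the additive group.

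\begin{lem}\label{lem:fix}
Let $D$ be a finitely generated domain and $\theta$ an $\alpha$-semilinear bijection of $D^k$. For an $\alpha$-ideal $J$, let $\theta_J$ be the induced bijection of $(D/J)^k$. Then
\[|\Fix(\theta_J)|=R(\theta_J)\leq R(\theta)\qquad\text{and}\qquad|\Fix(\theta)|\leq R(\theta).\]
\end{lem}

\begin{proof}
The first statement holds because $(D/J)^k$ is a finite abelian quotient of $D^k$. The maximal ideals of $D$ intersect in $0$, so any finite subset of $\Fix(\theta)$ injects into $\Fix(\theta_J)$ for some $\alpha$-ideal $J$. This gives the second statement.
\end{proof}

\subsection{The groups $\mbS_n(R)$ and their automorphisms}

Let $R$ be an infinite domain and put $U=U(R)$. We write $e_{i,j}(r)$ for elementary matrices, and $d_i(u)$ for the diagonal matrix with $u$ in place $i$ and $1$ elsewhere. Then $\mbS_n(R)=\mbU_n(R)\rtimes T$, where $T\cong U^{|I|}$ is generated by the $d_i(u)$ with $i\in I$. Conjugation by $\diag(u_1,\dots,u_n)$ sends $e_{i,j}(r)$ to $e_{i,j}(u_iu_j^{-1}r)$.

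\begin{lem}\label{lem:structure}
Let $A$ be the subring of $R$ generated by $U$.
\begin{enumerate}
\item If $\mbS_n(R)$ is finitely generated, then $R$ is a finitely generated ring and a finite $A$-module. If moreover $1,2\notin I$, then $R$ is an order in a number field.
\item If $I\neq\{1,\dots,n\}$, then $\mbU_n(R)$ is characteristic in $\mbS_n(R)$.
\item If $R$ is finitely generated, then $\mbB_n(R)$ has $\Ri$ if and only if $\mathbf S_n^{\{1,\dots,n-1\}}(R)$ does.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The entries of the generators and of their inverses generate $R$. Finiteness over $A$ then follows from \cite[Proposition~2.13]{DLS}. If $1,2\notin I$, the $(1,2)$-entry is a homomorphism onto $(R,+)$, so $(R,+)$ is finitely generated.

(ii) This is \cite[Proposition~2.15]{DLS}.

(iii) We have $\mbB_n(R)=Z\times\mathbf S_n^{\{1,\dots,n-1\}}(R)$, where $Z\cong U$ is the group of scalar matrices. The group $Z$ is either trivial or the centre, so it is characteristic. Inversion on $Z$ has finite Reidemeister number. Both implications now follow from Lemma~\ref{lem:standard}.
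\end{proof}

Put $i'=n+1-i$. Let $W$ be the antidiagonal matrix with entry $(-1)^i$ in position $(i,i')$. The \emph{flip} $\tau(g)=W(g^{\mathsf T})^{-1}W^{-1}$ is an automorphism of $\mbB_n(R)$, with
\[\tau(e_{i,j}(r))=e_{j',i'}\bigl((-1)^{j-i-1}r\bigr),\qquad\tau(d_i(u))=d_{i'}(u^{-1}).\]
A ring automorphism $\alpha$ acts entrywise and gives an automorphism $\alpha_*$.

\begin{thm}[{Levchuk \cite{Lev}; see \cite[Theorem~3.2]{DLS}}]\label{thm:Levchuk}
Let $R\neq\F_2$ be an integral domain and $n\geq4$. Every automorphism of $\mbU_n(R)$ acts on the abelianisation as $\iota_d\tau^\varepsilon\alpha_*$ does, for some invertible diagonal matrix $d$, some $\varepsilon\in\{0,1\}$ and some ring automorphism $\alpha$.
\end{thm}

Let $\gamma_k$ be the $k$-th term of the lower central series of $\mbU_n(R)$. For $1\leq k\leq n-1$ we call $L_k=\gamma_k/\gamma_{k+1}$ a \emph{layer}. It is the free module $R^{n-k}$, with one coordinate for each position $(i,i+k)$. The action of an automorphism on $L_1$ determines its action on every layer. In particular, inner automorphisms of $\mbU_n(R)$ act trivially on all layers.

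Levchuk also treats $n=3$. We give a direct proof of the little we need.

\begin{lem}\label{lem:Heis}
For $\psi\in\Aut(\mbU_3(R))$ there are a ring automorphism $\alpha$ and $M\in\GL_2(R)$ such that $\psi$ acts as $x\mapsto M\alpha(x)$ on $L_1=R^2$ and as $\det(M)\alpha$ on $L_2=R$.
\end{lem}

\begin{proof}
The commutator induces the determinant form $\omega\colon L_1\times L_1\to L_2$. The maps $f$ and $g$ induced by $\psi$ on $L_1$ and $L_2$ satisfy $\omega(fx,fy)=g(\omega(x,y))$. For $r\in R$ put $h_r(x)=f(rf^{-1}x)$. Then
\[\omega(h_rx,y)=g\bigl(r\,\omega(f^{-1}x,f^{-1}y)\bigr)=\omega(x,h_ry).\]
Hence $\omega(h_r(sx),y)=\omega(sx,h_ry)=\omega(sh_rx,y)$ for $s\in R$, so $h_r$ is $R$-linear. Also $\omega(h_rx,x)=0$ for all $x$, so $h_r$ is multiplication by a scalar $\alpha(r)$. The map $\alpha$ is a ring endomorphism, and the same construction for $f^{-1}$ gives its inverse. Thus $f$ is an $\alpha$-semilinear bijection, that is, $f=M\alpha$ with $M\in\GL_2(R)$. Finally, $g(r)=\omega(f(r,0),f(0,1))=\det(M)\alpha(r)$.
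\end{proof}

So for every $n\geq3$, an automorphism of $\mbU_n(R)$ is semilinear on all layers. This leads to the following criterion, in which the group need not be finitely generated.

\begin{pps}\label{pps:criterion}
Let $R$ be an infinite, finitely generated domain, let $n\geq3$ and $I\neq\{1,\dots,n\}$, and let $\varphi\in\Aut(\mbS_n(R))$ induce $\overline\varphi$ on $T$. Then $R(\varphi)<\infty$ if and only if $\Fix(\overline\varphi)$ is finite and, for every $t\in T$, the map $\iota_t\varphi$ has finite Reidemeister number on every layer.
\end{pps}

\begin{proof}
Sufficiency follows from Lemma~\ref{lem:standard}(iv) and repeated use of Lemma~\ref{lem:standard}(ii).

Suppose that $R(\varphi)<\infty$. By Lemma~\ref{lem:standard}, the group $\Fix(\overline\varphi)$ is finite and $\psi=\iota_t\varphi|_{\mbU_n(R)}$ has finite Reidemeister number. Assume that $\psi$ has finitely many fixed points on $\mbU_n(R)/\gamma_k$, as is the case for $k=1$. Lemma~\ref{lem:standard}(iii), applied to $L_k\leq\mbU_n(R)/\gamma_{k+1}$, shows that $\psi$ has finite Reidemeister number on $L_k$. By Lemma~\ref{lem:fix} it has finitely many fixed points on $L_k$, and hence on $\mbU_n(R)/\gamma_{k+1}$. The claim follows by induction on $k$.
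\end{proof}

\section{Groups with an off-centre diagonal entry have $\Ri$}\label{sec:offcentre}

A ring automorphism may fix very few elements, but it always fixes many idempotents in finite quotients.

\begin{lem}\label{lem:ring}
Every automorphism $\alpha$ of an infinite, finitely generated domain $R$ has $R(\alpha)=\infty$.
\end{lem}

\begin{proof}
The ring $R$ has infinitely many maximal ideals, and each has a finite $\alpha$-orbit. Given $k$, choose $k$ distinct orbits and let $J_i$ be the intersection of the ideals in the $i$-th one. The $J_i$ are proper, pairwise comaximal $\alpha$-ideals. For $J=J_1\cap\dots\cap J_k$ we get an equivariant isomorphism $R/J\cong\prod_iR/J_i$. In each factor $\alpha$ fixes $0$ and $1$. Hence $R(\alpha)\geq|\Fix(\alpha_J)|\geq2^k$ by Lemma~\ref{lem:fix}.
\end{proof}

The second observation is that the flip preserves each antidiagonal position. So one free diagonal entry suffices to normalise the action on one coordinate.

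\begin{proof}[Proof of Theorem~\ref{offcentre}]
By Lemma~\ref{lem:structure}(iii) we may assume $I\neq\{1,\dots,n\}$. Choose $i<i'$ such that $I$ contains $i$ or $i'$, and let $\varphi\in\Aut(\mbS_n(R))$. By Theorem~\ref{thm:Levchuk} and Lemma~\ref{lem:Heis}, $\varphi$ preserves the $(i,i')$-coordinate of $L_{i'-i}$ and the sum of the remaining coordinates. It acts on the former as $c\alpha$, for a unit $c$ and a ring automorphism $\alpha$.

Take $t=d_i(c^{-1})$ if $i\in I$, and $t=d_{i'}(c)$ otherwise. Then $t\in T$, and $\iota_t\varphi$ acts on this coordinate as $\alpha$. By Lemma~\ref{lem:ring}, $\iota_t\varphi$ has infinite Reidemeister number on $L_{i'-i}$. Proposition~\ref{pps:criterion} gives $R(\varphi)=\infty$.
\end{proof}

\section{The remaining groups with $n\geq4$}\label{sec:large}

We first determine when a flip has finite Reidemeister number. This will also be used for $n=3$.

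\begin{lem}\label{lem:flip}
Let $R$ be an infinite, finitely generated domain and $n\geq3$. Let $d=\diag(u_1,\dots,u_n)$ be invertible and put $x_i=u_i/u_{i'}$. Then $\psi=\iota_d\tau$ has finite Reidemeister number on every layer if and only if each of the elements
\begin{equation}\label{eq:flip}
x_i-x_j\quad(i<j,\ j\neq i'),\qquad\quad x_i-(-1)^n\quad(i<i')
\end{equation}
generates an ideal of finite index. If this holds and $I\subseteq\{\frac{n+1}2\}$, then $\mbS_n(R)$ does not have $\Ri$.
\end{lem}

\begin{proof}
On the $(i,i')$-coordinate, $\psi$ is multiplication by $(-1)^nx_i$. If $j\neq i'$, then $\psi$ interchanges the coordinates $(i,j)$ and $(j',i')$, and $\psi^2$ multiplies the first by $x_i/x_j$. The equivalence follows from \eqref{eq:swap}.

If $I\subseteq\{\frac{n+1}2\}$, then $\psi$ restricts to an automorphism of $\mbS_n(R)$. It inverts $T$, so it has finitely many fixed points there. Replacing $d$ by $td$ with $t\in T$ changes none of the $x_i$. Now apply Proposition~\ref{pps:criterion}.
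\end{proof}

\begin{pps}\label{pps:large}
Let $R$ be an order in a number field, let $n\geq4$ and let $I\subseteq\{\frac{n+1}2\}$. Then $\mbS_n(R)$ has $\Ri$ if and only if $n>|U|$.
\end{pps}

\begin{proof}
Every non-zero ideal of $R$ has finite index. So the condition in Lemma~\ref{lem:flip} says that the elements \eqref{eq:flip} are non-zero.

Suppose $n\leq|U|$. If $I=\varnothing$, conjugation by a diagonal matrix with distinct entries has finite Reidemeister number \cite[Proposition~8]{Nas}. Otherwise $n=2m+1$ is odd. Since $|U|$ is even or infinite, the set $U\setminus\{\pm1\}$ has at least $2m$ elements. Choose $x_1,\dots,x_m$ in it such that the $2m$ elements $x_i^{\pm1}$ are distinct. Lemma~\ref{lem:flip} applies to $d=\diag(x_1,\dots,x_m,1,\dots,1)$.

Conversely, let $R(\varphi)<\infty$. To prove $n\leq|U|$ we may assume that $U$ is finite. By Dirichlet's unit theorem, $\Frac R$ is then $\Q$ or imaginary quadratic. Let $\varphi$ act on the layers as $\iota_d\tau^\varepsilon\alpha_*$. By Proposition~\ref{pps:criterion} it has finite Reidemeister number on each of them.

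Assume that $\alpha\neq\id$, so that $\alpha$ is complex conjugation. On $L_{n-1}=R$ the map $\varphi$ acts as $\theta=c\alpha$ with $c$ a root of unity. Thus $\theta^2=\id$, while $\theta\neq-\id$ because $\theta$ is not $R$-linear. The elements $r+\theta(r)$ then form an infinite group of fixed points, contrary to Lemma~\ref{lem:fix}. Hence $\alpha=\id$.

If $\varepsilon=0$, the entries of $d$ must be distinct, so $n\leq|U|$. If $\varepsilon=1$, the elements \eqref{eq:flip} are non-zero. So the only possible repetitions in the list $x_1,\dots,x_n$ have the form $x_i=x_{i'}$ with $i<i'$. As $x_{i'}=x_i^{-1}$, such a repetition forces $x_i=\pm1$, and hence $x_i=-(-1)^n$.

For odd $n$ this would give $x_i=1=x_{(n+1)/2}$, which is excluded. So the list has no repetitions and $n\leq|U|$. For even $n$ there is at most one repetition, since its value is $-1$, and no $x_i$ equals $1$. Therefore $n-1\leq|U|-1$.
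\end{proof}

\section{Ring automorphisms twisted by a unit}\label{sec:rings}

In $\mbA_3(R)$ the diagonal acts trivially on $L_2$, so the unit $c$ from the proof of Theorem~\ref{offcentre} can no longer be removed. We therefore need to know when $R(c\alpha)$ can be finite.

\subsection{Automorphisms of finite order}

For a ring automorphism $\beta$ of finite order $e$, put $\Nm_\beta(c)=c\,\beta(c)\cdots\beta^{e-1}(c)$.

\begin{lem}\label{lem:norm}
Let $D$ be a finitely generated domain, $\beta$ an automorphism of finite order with fixed ring $B$, and $c\in U(D)$.
\begin{enumerate}
\item If a maximal ideal $\mf m$ of $B$ contains $1-\Nm_\beta(c)$, then $1-c\beta$ is not surjective on $D/\mf mD$.
\item If $\dim D\geq2$ and $R(c\beta)<\infty$, then $1-\Nm_\beta(c)$ is a unit.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $e$ be the order of $\beta$. The map $\theta=c\beta$ is $B$-linear and $\theta^e=\Nm_\beta(c)$. By Dedekind's lemma on the independence of automorphisms, $1,\theta,\dots,\theta^{e-1}$ are linearly independent over $B$. Thus $B[\theta]\cong B[X]/(X^e-\Nm_\beta(c))$. The ideal $\mf a=(\mf m,1-\theta)$ of this ring has quotient $B/\mf m$, so it is proper. As $D$ is a finite faithful $B[\theta]$-module, Nakayama's lemma gives $\mf aD\neq D$.

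(ii) We have $\dim B\geq2$, so a non-unit of $B$ lies in infinitely many maximal ideals. If $1-\Nm_\beta(c)$ were a non-unit, then by (i) the $B$-module $\coker(1-\theta)$ would have infinite support, and so would be infinite.
\end{proof}

\subsection{Automorphisms of infinite order}

The aim of this subsection is the following result.

\begin{pps}\label{pps:infinite}
Let $R$ be a finitely generated domain that is a finite module over the subring $A$ generated by $U=U(R)$. If $\alpha$ is a ring automorphism of $R$ of infinite order, then $R(c\alpha)=\infty$ for every $c\in U$.
\end{pps}

We quote two theorems in the form in which we need them.

\begin{thm}[{Roseblade \cite[Theorem~D]{Ros}}]\label{thm:Roseblade}
Let $k$ be a field, $V$ a free abelian group of finite rank and $\alpha\in\Aut(V)$. Let $V_0\leq V$ consist of the elements with finite $\alpha$-orbit. If $P$ is an $\alpha$-invariant prime ideal of the group algebra $k[V]$ with $V\cap(1+P)=\{1\}$, then $P$ is generated by $P\cap k[V_0]$.
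\end{thm}

\begin{thm}[{Lang \cite{Lang60}}]\label{thm:Lang}
Let $K$ be a field of characteristic zero and $\Gamma\leq K^\times$ a finitely generated subgroup. Then $x+y=1$ has only finitely many solutions with $x,y\in\Gamma$.
\end{thm}

\begin{lem}\label{lem:nonunit}
Let $D$ be a finitely generated domain and $\lambda,q\in U(D)$, with $q$ of infinite order. Then $1-\lambda q^b$ is a non-unit for some $b\in\Z$.
\end{lem}

\begin{proof}
Suppose that all these elements are units. In characteristic zero this contradicts Theorem~\ref{thm:Lang}. So let $K=\Frac D$ have characteristic $p>0$. Then $q$ is transcendental over $\F_p$. As $K$ is a finitely generated field, there is a largest $s\geq 0$ such that $\lambda$ and $q$ are both $p^s$-th powers in $K$. Adjoin their $p^s$-th roots to $D$ and replace $\lambda,q$ by these roots. The elements $1-\lambda q^b$ are still units, because their $p^s$-th powers are.

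Now some $x\in\{\lambda,\lambda q\}$ lies outside $K^p$. Since $U(D)/U(D)^p$ is finite, there are $i\neq j$ and $z\in K^p$ with $1-xq^{pi}=z(1-xq^{pj})$. The elements $1$ and $x$ are linearly independent over $K^p$. Hence $z=1$ and $q^{pi}=q^{pj}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pps:infinite}]
Put $\theta=c\alpha$. This map preserves $A$ and permutes $U$. Throughout the proof, $U^N$ denotes the subgroup of $N$-th powers, and similarly for subgroups of $U$.

\medskip\noindent\textbf{Step 1: Reduction to finite quotients of $A$.}
Let $J$ be an $\alpha$-ideal of $A$. By the Artin--Rees lemma, $J'=J^sR\cap A$ lies in $J$ for some $s$. The ideal $J^sR$ is an $\alpha$-ideal of $R$, and $A/J'$ embeds equivariantly in $R/J^sR$. Therefore
\[|\Fix(\theta_J)|=R(\theta_J)\leq R(\theta_{J'})=|\Fix(\theta_{J'})|\leq|\Fix(\theta_{J^sR})|\leq R(\theta).\]
So it suffices to find $\alpha$-ideals $J$ of $A$ with $|\Fix(\theta_J)|$ arbitrarily large.

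\medskip\noindent\textbf{Step 2: $A$ is a Laurent polynomial ring.}
Since $\Frac R$ is a finite extension of $\Frac A$, the automorphism $\alpha$ has infinite order on $A$, and hence on $U$. Let $\Delta\leq U$ consist of the units with finite $\alpha$-orbit, and let $A_0$ be the subring generated by $\Delta$. As $\Delta$ is finitely generated, $\alpha$ has finite order on $A_0$. In particular $\Delta\neq U$. The group $\Lambda=U/\Delta$ is torsion-free, because an element of a domain has only finitely many roots of each degree. So $U=\Delta\times Y$, where $Y$ is free abelian with a basis $y_1,\dots,y_r$ and $r\geq1$.

Choose $w\geq1$ such that $V=U^w=\Delta^w\times Y^w$ is torsion-free, and let $k$ be the prime field of $\Frac R$. Theorem~\ref{thm:Roseblade} applies to the kernel of $k[V]\to\Frac R$, with $V_0=\Delta^w$. It shows that $y_1^w,\dots,y_r^w$ are algebraically independent over the field $k(\Delta^w)$. Hence $y_1,\dots,y_r$ are algebraically independent over its algebraic extension $k(\Delta)$. Thus $A=A_0[y_1^{\pm1},\dots,y_r^{\pm1}]$ is a Laurent polynomial ring.

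We write $\Lambda$ additively. The permutation $\theta$ of $U$ induces an affine bijection of $\Lambda$ with linear part $\alpha$. For $a\in A_0$ and $u\in U$ we have $\theta(au)=\alpha(a)\theta(u)$.

Let $J_0$ be a proper $\alpha$-ideal of $A_0$, let $N_0$ be the exponent of $U(A_0/J_0)$, and let $N$ be a positive multiple of $N_0$. Let $J$ be the ideal of $A$ generated by $J_0$ and all $u^N-1$ with $u\in U$. It is an $\alpha$-ideal, and
\[A/J=(A_0/J_0)[y_1,\dots,y_r]/(y_1^N-1,\dots,y_r^N-1).\]
This is a direct sum of free $A_0/J_0$-modules $(A_0/J_0)u$ of rank one, indexed by the classes of units $u$ in $\Lambda/N\Lambda$. The map $\theta$ permutes the summands as it permutes $\Lambda/N\Lambda$. Suppose that $u_1,\dots,u_m\in U$ lie in distinct $\theta$-orbits of $\Lambda/N\Lambda$, of lengths $\ell_1,\dots,\ell_m$. If $x\in(A_0/J_0)u_j$ is fixed by $\theta^{\ell_j}$, then $x+\theta(x)+\dots+\theta^{\ell_j-1}(x)$ is fixed by $\theta$. Hence
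\begin{equation}\label{eq:count}
|\Fix(\theta_J)|\geq\prod_{j=1}^m\bigl|\{x\in(A_0/J_0)u_j\mid\theta^{\ell_j}(x)=x\}\bigr|.
\end{equation}

\medskip\noindent\textbf{Step 3: The case where $\theta$ has an infinite orbit in $\Lambda$.}
Let $u\in U$ have an infinite orbit in $\Lambda$, and let $\ell(N)$ be the length of its orbit in $\Lambda/N\Lambda$. For a prime $\rho$, the numbers $\ell(\rho^j)$ are unbounded. Each divides the order of the affine group of $\Lambda/\rho^j\Lambda$, which is $|\GL_r(\F_\rho)|$ times a power of $\rho$. So their $\rho$-parts are unbounded. Also $\ell(N)$ divides $\ell(N')$ whenever $N$ divides $N'$. It follows that any given positive integer divides $\ell(N)$ for all sufficiently divisible $N$.

Fix $J_0$. For sufficiently divisible $N$, the number $\ell=\ell(N)$ is a multiple of the order of $\alpha$ on $A_0$ and of the order of $\theta$ on the finite set $U/U^{N_0}$. Then
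\[\theta^\ell(u)/u\in U^{N_0}\cap\Delta U^N=\Delta^{N_0}\times Y^N\subseteq1+J,\]
so $\theta^\ell$ is the identity on $(A_0/J_0)u$. Thus $u$ contributes a factor $|A_0/J_0|$ to \eqref{eq:count}. If $A_0$ is infinite, this factor can be made arbitrarily large and we are done.

If $A_0$ is finite, take $J_0=0$. Now $\Delta$ is finite, so $\alpha$ has no non-zero periodic point in $\Lambda$. In particular $\det(\alpha-1)\neq0$ on $\Lambda$; let $\rho$ be a prime not dividing this number. The map $h(z)=\theta(z)-z$ on $\Lambda$ is affine with linear part $\alpha-1$, so it is bijective modulo every power of $\rho$. Given $m$, we can therefore choose $z_1,\dots,z_m\in\Lambda$ with $h(z_j)\in\rho^j\Lambda\setminus\rho^{j+1}\Lambda$. Since $h(\theta(z))=\alpha(h(z))$, the $z_j$ have infinite $\theta$-orbits, and they lie in distinct orbits modulo $\rho^{m+1}\Lambda$. For sufficiently divisible $N$, inequality \eqref{eq:count} gives $|\Fix(\theta_J)|\geq|A_0|^m\geq2^m$.

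\medskip\noindent\textbf{Step 4: The case where all $\theta$-orbits in $\Lambda$ are finite.}
Being affine, $\theta$ then has finite order $\ell$ on $\Lambda$. Let $\beta=\alpha^\ell|_{A_0}$ have order $e$ and fixed ring $B$. For $u\in U$ put $c_u=\theta^\ell(u)/u\in\Delta$. Then $\theta^\ell(au)=c_u\beta(a)u$ for $a\in A_0$, and so $\Nm_\beta(c_u)=\theta^{\ell e}(u)/u$.

Consider the homomorphism $\chi\colon U\to\Delta$ given by $\chi(y)=\alpha^{\ell e}(y)/y$. It is trivial on $\Delta$, and $\alpha^{\ell ej}(y)=\chi(y)^jy$ for all $j$. Since $\alpha$ has infinite order on $U$, there is $y\in U\setminus\Delta$ such that $q=\chi(y)$ has infinite order. For all $u\in U$ and $b\in\Z$ we have
\[\Nm_\beta(c_{uy^b})=\Nm_\beta(c_u)\,q^b.\]
In particular $q\in U(B)$.

The points of $\Lambda$ with orbit length less than $\ell$ lie in finitely many proper affine subspaces of $\Lambda\otimes\Q$. Choose $u\in U$ whose class lies in none of them. A line through this class meets each of the subspaces at most once. So the class of $uy^b$ has orbit length $\ell$ for all but finitely many $b$.

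By Lemma~\ref{lem:nonunit}, some maximal ideal $\mf m$ of $B$ contains $1-\Nm_\beta(c_u)q^b$ for some $b$. As $B/\mf m$ is finite, it does so for infinitely many $b$. Given $m$, we can thus choose $u_1,\dots,u_m$ among the $uy^b$ whose classes lie in distinct orbits of length $\ell$, and which satisfy $1-\Nm_\beta(c_{u_j})\in\mf m$.

Let $J_0$ be an $\alpha$-ideal of $A_0$ contained in $\mf mA_0$. By Lemma~\ref{lem:norm}(i), the map $1-c_{u_j}\beta$ is not surjective on the finite group $A_0/J_0$, so it has a non-zero kernel. Choose a multiple $N$ of $N_0$ so large that the $m\ell$ points of our orbits remain distinct in $\Lambda/N\Lambda$. Then \eqref{eq:count} gives $|\Fix(\theta_J)|\geq2^m$.
\end{proof}

\section{The case $n=3$, and the proof of Theorem~\ref{main}}\label{sec:three}

\subsection{Groups without $\Ri$}

The two automorphisms in the next proof are those of \cite[Section~7.1]{DLS}, up to a change of parameter.

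\begin{pps}\label{pps:threeno}
Let $R$ be an infinite domain and $I\subseteq\{2\}$, and let $\mbS_3(R)$ be finitely generated. If $\dim R=1$, or if $v$, $1-v$ and $1+v$ are units for some $v\in R$, then $\mbS_3(R)$ does not have $\Ri$.
\end{pps}

\begin{proof}
Suppose that $R$ has a unit $v$ such that $1-v$ and $1+v$ generate ideals of finite index. Then Lemma~\ref{lem:flip} applies to $d=\diag(v,1,1)$. This covers the second hypothesis. It also covers the first, unless $U\subseteq\{\pm1\}$.

In that remaining case $R$ is an order in a number field, by Lemma~\ref{lem:structure}(i). The automorphism
\[\begin{pmatrix}1&x&z\\0&u&y\\0&0&1\end{pmatrix}\longmapsto\begin{pmatrix}1&2x+uy&x^2+uxy-z\\0&u&ux\\0&0&1\end{pmatrix}\]
of $\mbA_3(R)$ from \cite[Lemma~7.1]{DLS} preserves $\mbU_3(R)$. Its composites with $\iota_t$, for $t\in T$, act on $L_1$ as $\pm\left(\begin{smallmatrix}2&1\\1&0\end{smallmatrix}\right)$ and on $L_2$ as $-1$. None of these maps has eigenvalue $1$, so Proposition~\ref{pps:criterion} applies.
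\end{proof}

\subsection{Recovering a unit from an automorphism}

\begin{pps}\label{pps:threeyes}
Let $R$ be a domain with $\dim R\geq2$ such that $\mbA_3(R)$ is finitely generated. If $\mbA_3(R)$ does not have $\Ri$, then $v$, $1-v$ and $1+v$ are units for some $v\in R$.
\end{pps}

\begin{proof}
By Lemma~\ref{lem:structure}(i), $R$ is finite over the subring generated by $U$. As $\dim R\geq2$, the group $U$ is infinite. Let $R(\varphi)<\infty$, and let $M$ and $\alpha$ be given by Lemma~\ref{lem:Heis} for the restriction of $\varphi$ to $\mbU_3(R)$.

We identify $T$ with $U$ by means of $d_2$. The element $d_2(u)$ acts on $L_1$ as $\diag(u^{-1},u)$, and therefore
\[M\diag\bigl(\alpha(u)^{-1},\alpha(u)\bigr)M^{-1}=\diag\bigl(\overline\varphi(u)^{-1},\overline\varphi(u)\bigr)\qquad\text{for all }u\in U.\]
Taking $u$ with $u^2\neq1$, we see that $M$ is diagonal or antidiagonal. If $M$ were diagonal, then some $\iota_t\varphi$ would act as $\alpha$ on the first coordinate of $L_1$. This contradicts Lemma~\ref{lem:ring} and Proposition~\ref{pps:criterion}. So $M$ is antidiagonal and $\overline\varphi(u)=\alpha(u)^{-1}$.

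After composing with some $\iota_t$, we may assume that $M=\left(\begin{smallmatrix}0&c\\1&0\end{smallmatrix}\right)$ with $c\in U$. Then $\iota_{d_2(u)}\varphi$ acts on $L_2$ as $-c\alpha$, and on $L_1$ as $(x,y)\mapsto(u^{-1}c\,\alpha(y),u\,\alpha(x))$. Proposition~\ref{pps:criterion} and \eqref{eq:swap} give three facts:
\begin{itemize}
\item[(a)] the group $\{u\in U\mid u\,\alpha(u)=1\}$ is finite;
\item[(b)] $R(-c\alpha)<\infty$;
\item[(c)] $R\bigl((c\,\alpha(u)u^{-1})\alpha^2\bigr)<\infty$ for all $u\in U$.
\end{itemize}
By (b) and Proposition~\ref{pps:infinite}, $\alpha$ has finite order $m$. Lemma~\ref{lem:norm}(ii) now shows that
\begin{equation}\label{eq:units}
1-\Nm_\alpha(-c)\qquad\text{and}\qquad1-\Nm_{\alpha^2}\bigl(c\,\alpha(u)u^{-1}\bigr)\quad(u\in U)
\end{equation}
are units.

\medskip\noindent\textbf{Case 1: $m$ is odd.}
Then $\Nm_{\alpha^2}=\Nm_\alpha$. Put $v=\Nm_\alpha(c)$. For $u=1$ the units \eqref{eq:units} are $1+v$ and $1-v$.

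\medskip\noindent\textbf{Case 2: $m$ is even.}
Put $w=\Nm_{\alpha^2}(c)$ and $\eta=\alpha(w)/w$. Since $\alpha^2(w)=w$, we have $\eta\,\alpha(\eta)=1$. So $\eta$ has finite order, by (a). The first unit in \eqref{eq:units} is $1-w\,\alpha(w)=1-\eta w^2$. Taking $u=c^j$ shows that $1-\eta^jw$ is a unit for every $j\in\Z$.

If $\eta$ has even order, then $-1$ is a power of $\eta$, and $v=w$ is as required. If $\eta$ has odd order, then $\eta=\xi^2$ for some power $\xi$ of $\eta$. In this case we take $v=\xi w$, for which $(1-v)(1+v)=1-\eta w^2$ is a unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The ring $R$ is finitely generated by Lemma~\ref{lem:structure}(i). By Theorem~\ref{offcentre} we may assume $I\subseteq\{\frac{n+1}2\}$. If $n\geq4$, then $1,2\notin I$, so $R$ is an order in a number field and Proposition~\ref{pps:large} gives the result.

Let $n=3$. Under (ii) or (iii), property $\Ri$ fails by Proposition~\ref{pps:threeno}. If neither holds, then $\dim R\geq2$, which forces $I=\{2\}$ by Lemma~\ref{lem:structure}(i). The group then has $\Ri$ by Proposition~\ref{pps:threeyes}.
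\end{proof}

\begin{exm}\label{ex:A3}
Condition (iii) passes to quotient rings, and it holds in $\F_q$ exactly when $q\geq4$. The rings below have dimension two and are generated by their units, so their groups $\mbA_3$ are finitely generated by \cite[Proposition~2.13]{DLS}.

The ring $\F_q[s^{\pm1},t^{\pm1}]$ both contains and maps onto $\F_q$. So $\mbA_3(\F_q[s^{\pm1},t^{\pm1}])$ has $\Ri$ if and only if $q\leq3$. The group $\mbA_3(\Z[t^{\pm1},(1+t)^{-1}])$ has $\Ri$, because $t\mapsto1$ defines a homomorphism from its ring onto $\F_3$. Inverting $1-t$ as well destroys the property, since one can then take $v=t$.
\end{exm}

\section{The case $n=2$, and optimality of hypotheses}\label{sec:two}

\subsection{Proof of Theorem~\ref{sizetwo}}

By Lemma~\ref{lem:structure}(iii) it suffices to treat $|I|=1$. Then $G=\mbS_2(R)$ is isomorphic to $R\rtimes U$, with $U$ acting by multiplication, and $R$ is characteristic in $G$. Put $K=\Frac R$ and $F=\Frac A$.

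Let $\varphi\in\Aut(G)$ and $\theta=\varphi|_R$. We have $\theta(ur)=\overline\varphi(u)\theta(r)$ for $u\in U$. So conjugation by $\theta$, in the endomorphism ring of $(R,+)$, restricts to a ring automorphism $\alpha$ of $A$ that extends $\overline\varphi$. The map $\theta$ is $\alpha$-semilinear. Conversely, since $U(A)=U$, any such pair $(\theta,\alpha)$ defines an automorphism $(r,u)\mapsto(\theta(r),\alpha(u))$ of $G$. By Lemma~\ref{lem:standard}, $R(\varphi)$ is finite if and only if
\begin{equation}\label{eq:two}
\alpha\text{ fixes finitely many units and }R(u\theta)<\infty\text{ for all }u\in U.
\end{equation}

\medskip\noindent\underline{Part (i):}
Here $\alpha$ extends to $K=F$. Clearing denominators shows that $\theta(r)=c\,\alpha(r)$ for all $r\in R$, where $c=\theta(1)$. So $R=c\,\alpha(R)$. Multiplying this equality by the ring $\alpha(R)$ gives $\alpha(R)R=R$. Multiplying $\alpha(R)=c^{-1}R$ by $R$ gives $\alpha(R)R=\alpha(R)$. Thus $\alpha(R)=R$ and $c$ is a unit. By Lemma~\ref{lem:ring} we have $R(c^{-1}\theta)=\infty$, so \eqref{eq:two} fails.

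\medskip\noindent\underline{Part (ii):}
Necessity follows from \eqref{eq:two}. For sufficiency, let $\theta_0$ be an $\alpha$-semilinear bijection of $R$, and suppose that the group $\mu$ of units fixed by $\alpha$ is finite. By Lemma~\ref{lem:structure}(i), $R$ is a finite $A$-module. Hence $F$ is a global field, $K=R\otimes_AF$, and $d=[K:F]$ satisfies $2\leq d<\infty$.

The automorphism $\alpha$ has finite order $m$. This is clear if $F$ is a number field. If $F$ is a function field, then $\alpha$ permutes the finitely many places at which some unit has non-zero valuation. So a power of $\alpha$ changes each unit only by a constant factor. All units therefore have finite orbits, and $\alpha$ has finite order because $U$ is finitely generated.

Put $B=A^\alpha$ and $E=\Frac B$, so that $F/E$ is cyclic of degree $m$. We regard $\theta_0$ as an $E$-linear map of $K$. Let $H$ be the algebraic $E$-group obtained from $\SL_F(K)\cong\SL_d(F)$ by restriction of scalars, and let $\Gamma=\{g\in\SL_F(K)\mid gR=R\}$.

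We claim that $\Gamma$ is Zariski dense in $H$. Choose an $F$-basis $b_1,\dots,b_d\in R$ of $K$, and a non-zero $a\in A$ with $aR\subseteq\bigoplus_iAb_i$. In this basis, $\Gamma$ contains $e_{i,j}(x)$ for all $i\neq j$ and $x\in aA$. The set $aA$ spans $F$ over $E$ and is a module over the infinite ring $B$, so it is Zariski dense in the $E$-vector space $F$. Hence the closure of $\Gamma$ contains all the elementary subgroups, and these generate $H$.

Over an algebraic closure of $E$ we have $K\otimes_E\overline E=V_0\oplus\dots\oplus V_{m-1}$, with $\dim V_i=d$ and $H=\prod_i\SL(V_i)$. The map $\theta_0$ permutes the $V_i$ cyclically. For $g=(g_0,1,\dots,1)$, the restrictions of $(g\theta_0)^m$ to the $V_i$ are all conjugate to $g_0\circ\theta_0^m|_{V_0}$. By varying $g_0$ we obtain every linear map of $V_0$ with the same determinant as $\theta_0^m|_{V_0}$. Since $d\geq2$, one of these has no eigenvalue in $\mu$. Thus the Zariski open set of those $g\in H$ for which $(g\theta_0)^m$ has no eigenvalue in $\mu$ is non-empty. It therefore contains some $g\in\Gamma$.

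The map $\theta=g\theta_0$ is an $\alpha$-semilinear bijection of $R$. For $u\in U$ we have $(u\theta)^m=\Nm_\alpha(u)\theta^m$ with $\Nm_\alpha(u)\in\mu$. So $1-u\theta$ is an injective endomorphism of the finite $B$-module $R$. Its cokernel is a torsion module, and is finite because $\dim B=1$. Thus \eqref{eq:two} holds. \qed

\subsection{The hypotheses of Theorem~\ref{offcentre}}

The assumption on $I$ is needed for every $n\geq3$, by Theorem~\ref{main} with $R=\Z[\sqrt2]$. The bound $n\geq3$ is needed by Theorem~\ref{sizetwo}(ii), applied to $R=\Z[\sqrt{-5}]$, $A=\Z$ and $\alpha=\id$. Finite generation of $R$ cannot be dropped either. Indeed, $\mbS_n(\overline{\F}_p)$ is a connected algebraic group, so its Frobenius automorphism has Reidemeister number $1$ by Lang's theorem \cite{Lang56}.

\end{document}
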